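# A short proof of the Levy–Ngo–Šivic theorem on commuting nilpotent matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levy, Ngo and Šivic proved that the variety of commuting $r$-tuples of nilpotent $n\times n$ matrices has dimension $(r+1)\lfloor n^2/4\rfloor$ for $n\ge4$ and $r\ge7$, in characteristic different from 2 and 3. They also found its components of maximal dimension. We give a short, self-contained proof that uses no computer calculation. The same argument proves the result in characteristic 3 for $r\ge12$.

## 1. Introduction

Let $k$ be an algebraically closed field, $V=k^n$, $G=\mathrm{GL}(V)$ and $q=\lfloor n^2/4\rfloor$. Let $\mathcal C$ be the variety of $r$-tuples of pairwise commuting nilpotent operators on $V$. For a subspace $U\subseteq V$ of dimension $s$, put
$$\mathfrak u_U=\{y\in\operatorname{End}V: yV\subseteq U\subseteq\ker y\},\qquad X_s=G\cdot\mathfrak u_U^{\,r}\subseteq\mathcal C .$$

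**Theorem A** ([LNS, Theorem 4.8 and Introduction]). *Suppose that $\operatorname{char}k\ne2,3$, $n\ge4$ and $r\ge7$. Then*
$$\dim\mathcal C=(r+1)q .$$
*The irreducible components of this dimension are $X_{\lfloor n/2\rfloor}$ and $X_{\lceil n/2\rceil}$. There is one if $n$ is even, and there are two if $n$ is odd. They are exactly the sets $G\cdot\mathfrak m^r$, where $\mathfrak m\subseteq\mathfrak{gl}_n$ is a commutative subalgebra of nilpotent matrices of maximal dimension.*

### Previous work

The lower bound is easy, and the varieties $X_s$ were studied in [GN, N]. The difficulty is to prove the upper bound with a threshold for $r$ that does not depend on $n$. Pattanayak [Pa, Theorem C] recently gave a dimension formula for every complex semisimple Lie algebra, but only for $r$ sufficiently large in terms of the algebra.

The only proof of Theorem A that I know is the original one. It treats Jordan blocks of size at most four by applying five successive projections to tuples of $10\times10$ block matrices. It needs dimension estimates for five auxiliary families of varieties and a preliminary bound for the ordinary commuting variety. The resulting piecewise quadratic inequalities are analysed with GAP, which leaves sixteen exceptional Jordan types. Larger blocks require a further induction.

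### What is new

The new ingredient is Lemma 4. Roughly, it bounds the number of parameters in a third matrix once two are fixed, and it applies to all Jordan types at once. Its proof is to restrict to one subspace and one quotient, and then complete a square. Theorem A then reduces to the single inequality (7) and two exceptional cases of a few lines each.

The argument also gives the following, which is not covered by [LNS].

**Theorem B.** *The conclusions of Theorem A hold when $\operatorname{char}k=3$, $n\ge4$ and $r\ge12$.*

Some ideas are retained from [LNS]. One is the use of the $\mathrm{GL}_r$-action to make the first matrix generic, which follows Premet [Pr]. Another is cutting cones by linear subspaces. Lemma 2 is a version of their Lemma 2.1, and the variety $PQ=QP=0$ in Lemma 3 is that of their Lemma 3.1. Lemma 1 is the upper bound in the Spaltenstein–Steinberg dimension formula [Sp, St], which they also use.

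All of these are proved below. We assume only Jordan normal form, Engel's theorem and basic algebraic geometry.

## 2. Two facts about Jordan types

For a nilpotent operator $y$ on a space of dimension $d$, let
$$\mu_i(y)=\operatorname{rank}y^{i-1}-\operatorname{rank}y^i$$
be the number of its Jordan blocks of size at least $i$. Put
$$h(y)=\sum_{i<j}\mu_i(y)\mu_j(y)=\frac12\Big(d^2-\sum_i\mu_i(y)^2\Big).$$
The maps intertwining two nilpotent Jordan blocks of sizes $i$ and $j$ form a space of dimension $\min(i,j)$. Hence, for nilpotent operators $y,y'$ on any two spaces,
$$\dim\{\phi:\phi y=y'\phi\}=\sum_i\mu_i(y)\mu_i(y').\tag{1}$$
In particular, the conjugacy class of $y$ has dimension $2h(y)$.

**Lemma 1.** *In a Lie algebra of nilpotent operators, the elements $y$ of a given Jordan type form a set of dimension at most $h(y)$.*

*Proof.* By Engel's theorem it suffices to treat the strictly upper triangular $d\times d$ matrices. We use induction on $d$, the case $d\le1$ being trivial. Write
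$$y=\begin{pmatrix}y_0&z\\0&0\end{pmatrix},\qquad y^i=\begin{pmatrix}y_0^i&y_0^{i-1}z\\0&0\end{pmatrix},\qquad z\in k^{d-1}.$$
Let $j\ge1$ be least such that $y_0^{j-1}z\in\operatorname{im}y_0^j$. Then $\operatorname{rank}y^i-\operatorname{rank}y_0^i$ is $1$ for $i<j$ and $0$ for $i\ge j$. So $\mu(y)$ is obtained from $\mu(y_0)$ by adding $1$ to its $j$-th term.

For each of the finitely many possible $j$, the Jordan type of $y_0$ is therefore determined. Given $y_0$, the vector $z$ lies in a subspace of dimension $d-1-\mu_j(y_0)=h(y)-h(y_0)$. The induction hypothesis finishes the proof. ∎

## 3. The centralizer of a nilpotent operator

Fix a nilpotent operator $e$ on $V$. Write $\mu_i=\mu_i(e)$, and let $a_i=\mu_i-\mu_{i+1}$ be the number of blocks of size exactly $i$. We abbreviate
$$(a,b,c)=(a_1,a_2,a_3),\qquad (u,v,w,f)=(\mu_1,\mu_2,\mu_3,\mu_4).$$
Thus $u=a+v$, $v=b+w$ and $w=c+f$.

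Let $E$ be the algebra of operators commuting with $e$. It preserves the subspaces
$$K=\ker e,\qquad K_i=K\cap e^{i-1}V=e^{i-1}(\ker e^i),$$
and $\dim K_i=\mu_i$. Let $\pi_i:E\to M_{a_i}(k)$ be its action on $K_i/K_{i+1}$. Write $V=\bigoplus_i k^{a_i}\otimes k[T]/(T^i)$, with $e$ acting as $T$. Then $E$ contains a copy of $\prod_iM_{a_i}(k)$ on which the $\pi_i$ are the projections.

We consider operators $y\in E$ satisfying
$$\operatorname{rank}(e+ty)^i\le\operatorname{rank}e^i\qquad\text{for all }t\in k,\ i\ge1.\tag{2}$$

**Lemma 2.** *If $y\in E$ satisfies (2) and $i\neq0$ in $k$, then $\pi_i(y)=0$.*

*Proof.* We have $(e+ty)^i=e^i+t\,ie^{i-1}y+O(t^2)$. Choose bases of the source and target in which $e^i=\operatorname{diag}(I,0)$. By (2), every minor of $(e+ty)^i$ obtained by adding one row and one column to the block $I$ vanishes. The coefficients of $t$ in these minors show that $ie^{i-1}y$ maps $\ker e^i$ into $e^iV$. Hence $yK_i\subseteq K\cap e^iV=K_{i+1}$. ∎

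Define
$$\begin{aligned}
\mathfrak n&=\{y\in E:\ \pi_i(y)\text{ is zero for }i\le3\text{ and strictly upper triangular for }i\ge4\},\\
H&=\{g\in E^\times:\ \pi_i(g)\text{ is upper triangular for }i\ge4\},\\
Y&=\{y\in\mathfrak n:\ y\text{ satisfies (2)}\}.
\end{aligned}$$
Then $\mathfrak n$ is closed under multiplication, the group $H$ preserves $\mathfrak n$ and $Y$ under conjugation, and
$$\dim H-\dim\mathfrak n=a^2+b^2+c^2+f.\tag{3}$$
Every $y\in\mathfrak n$ is nilpotent. Indeed, $y$ is nilpotent on $K$ and invertible on $y^nV$. So the $e$-stable subspace $y^nV$ meets $\ker e$ trivially, and must be zero.

**Lemma 3.** $\dim Y\le\dim\mathfrak n-ab$.

*Proof.* Write $V=V'\oplus V''$, where $V'$ is the sum of the Jordan blocks of size at most two and $V''$ is the sum of the others. On $V'$, with block sizes $b,a,b$, write
$$e=\begin{pmatrix}0&0&I\\0&0&0\\0&0&0\end{pmatrix},\qquad\text{and consider}\qquad y=\begin{pmatrix}0&P&0\\0&0&Q\\0&0&0\end{pmatrix}.$$
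Extended by zero on $V''$, these operators $y$ form a subspace $\Lambda\subseteq\mathfrak n$ of dimension $2ab$.

On $V'$ we have $\operatorname{rank}(e+y)=b+\operatorname{rank}QP$ and $\operatorname{rank}(e+y)^2=\operatorname{rank}PQ$. So (2) forces $QP=0$ and $PQ=0$. The matrices $P$ of rank $j$ form a set of dimension $j(a+b-j)$. For each of them, $Q$ lies in $\operatorname{Hom}(\operatorname{coker}P,\ker P)$, which has dimension $(a-j)(b-j)$. These two numbers add up to $ab$, so $\dim(Y\cap\Lambda)\le ab$.

Since $Y$ is a closed cone, each of its components meets $\Lambda$ at $0$. Therefore
$$\dim Y\le\dim(Y\cap\Lambda)+\operatorname{codim}_{\mathfrak n}\Lambda\le\dim\mathfrak n-ab.\qquad∎$$

We now come to the main estimate. Put $L=V/(K+eV)$, so that $\dim K=u$ and $\dim L=v$. Each $y\in\mathfrak n$ induces nilpotent operators $y_K$ on $K$ and $y_L$ on $L$. Set
$$\omega(y)=h(y_K)+h(y_L),$$
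and define the numbers
$$\gamma=\max\Big\{\frac a2,\ \frac{a(a-2w)}4\Big\},\qquad \beta=\frac{u^2+v^2}{2}+\sum_{i\ge3}\mu_i^2-\gamma .$$

**Lemma 4.** *For every $x\in\mathfrak n$, the set*
$$F_x=\{y\in\mathfrak n:\ xy=yx,\ \omega(y)\le\omega(x)\}$$
*has dimension at most $\beta$.*

*Proof.* Consider the linear map $\varphi(y)=(y_K,y_L)$ on the centralizer of $x$ in $\mathfrak n$. Applying Lemma 1 on $K$ and on $L$, for each of the finitely many pairs of Jordan types, gives $\dim\varphi(F_x)\le\omega(x)$.

Now let $y\in\ker\varphi$, so that $yK=0$ and $yV\subseteq K+eV$. Then $y$ induces a map
$$eV/(K\cap eV)\longrightarrow e^2V$$
commuting with $e$. Multiplication by $e$ identifies the source with the target. By (1), such maps form a space of dimension $\sum_{i\ge3}\mu_i^2$.

If this induced map is zero, then $ey=ye=0$. In that case $y$ is a map $L\to K$, and it intertwines $x_L$ and $x_K$. Using (1) again, and putting $\delta_i=\mu_i(x_K)-\mu_i(x_L)$, we obtain
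$$\begin{aligned}
\dim F_x&\le h(x_K)+h(x_L)+\sum_{i\ge3}\mu_i^2+\sum_i\mu_i(x_K)\mu_i(x_L)\\
&=\frac{u^2+v^2}2+\sum_{i\ge3}\mu_i^2-\frac12\sum_i\delta_i^2 .
\end{aligned}$$

It remains to show that $\sum\delta_i^2\ge2\gamma$. The $\delta_i$ are integers with sum $u-v=a$, so $\sum\delta_i^2\ge a$. This suffices if $a\le2w$.

Suppose that $a>2w$. Since $\pi_1(x)=\pi_2(x)=0$, we have $x^2K\subseteq K_3$. Hence
$$\delta_1+\delta_2=\dim\ker x_K^2-\dim\ker x_L^2\ge(u-w)-v=a-w>0 .$$
It follows that $\delta_1^2+\delta_2^2\ge(a-w)^2/2\ge a(a-2w)/2$. ∎

## 4. Proof of Theorem A

The group $\mathrm{GL}_r$ acts on $\mathcal C$ by taking linear combinations of the entries of a tuple. The theorem follows quickly from the next proposition.

**Proposition 5.** *Assume the hypotheses of Theorem A. Let $X\subseteq\mathcal C$ be closed, irreducible and stable under $G\times\mathrm{GL}_r$. Then $X\subseteq X_s$ for some $s$, or $\dim X<(r+1)q$.*

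*Proof.* There is a dense open subset $X^\circ\subseteq X$ on which the ranks of all powers of $x_1$ take their maximal values. On $X^\circ$, the operator $x_1$ is conjugate to a fixed nilpotent operator $e$.

Suppose that $e^2=0$. By $\mathrm{GL}_r$-stability, every linear combination of the entries of a tuple in $X$ has square zero. So $2x_ix_j=(x_i+x_j)^2-x_i^2-x_j^2=0$. The tuple therefore lies in $\mathfrak u_U^{\,r}$ for $U=\sum_ix_iV$.

Each $X_s$ is the image of the vector bundle $\{(U,x):x\in\mathfrak u_U^{\,r}\}$ over a Grassmannian. As the Grassmannian is projective, $X_s$ is closed. The irreducible set $X\subseteq\bigcup_sX_s$ therefore lies in a single $X_s$.

From now on assume that $e^2\ne0$. We use the notation of Section 3, so $w\ge1$.

**Step 1: counting parameters.** Let $Z$ be the set of commuting tuples $(x_2,\dots,x_r)\in Y^{r-1}$.

If $(e,x_2,\dots,x_r)\in X$, then $(e+tx_j,x_2,\dots,x_r)\in X$ for all $t$ and all $j\ge2$. So each $x_j$ satisfies (2), and Lemma 2 gives $\pi_i(x_j)=0$ for $i\le3$. For each $i\ge4$, the matrices $\pi_i(x_j)$ commute and are nilpotent. Conjugation by an element of $\prod_i\mathrm{GL}_{a_i}\subseteq E^\times$ makes them all strictly upper triangular.

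Thus $X^\circ\subseteq G\cdot(\{e\}\times Z)$. Since $H$ preserves $\{e\}\times Z$,
$$\dim X\le n^2-\dim H+\dim Z.\tag{4}$$

In any tuple of $Z$, choose an entry $x_j$ with the largest value of $\omega$. All the other entries then lie in $F_{x_j}$. There are finitely many choices of $j$, so Lemma 4 gives $\dim Z\le\dim Y+(r-2)\lfloor\beta\rfloor$. Together with (3), (4) and Lemma 3, this yields
$$\dim X\le n^2-(a^2+ab+b^2+c^2+f)+(r-2)\lfloor\beta\rfloor.\tag{5}$$

**Step 2: reduction to $r=7$.** Put $\sigma=\sum_{i\ge3}\mu_i$, so that $n-\sigma=u+v=a+2v$. We have
$$\frac{u^2+v^2}2-\gamma=\frac{(n-\sigma)^2+a^2}4-\gamma\le\frac{(n-\sigma)^2}4+\frac{aw}2 .$$
Also $w\le\sigma$ and $\sum_{i\ge3}\mu_i^2\le v\sigma$. Hence
$$\beta\le\frac{(n-\sigma)^2}4+\frac{(n-\sigma)\sigma}2=\frac{n^2-\sigma^2}4.\tag{6}$$
In particular $\lfloor\beta\rfloor\le q$, and (5) gives $\dim X\le2n^2-\Delta+(r-7)q$, where
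$$\Delta=n^2+a^2+ab+b^2+c^2+f-5\beta .$$
Now $8q$ equals $2n^2$ for even $n$ and $2n^2-2$ for odd $n$. So it suffices to have $\Delta>0$ when $n$ is even, and $\Delta>2$ when $n$ is odd.

**Step 3: the inequality.** Put $\tau=\sum_{i\ge4}\mu_i$ and $m=n-\tau=a+2b+3w$. Substituting $u=a+b+w$ and $v=b+w$ gives the identity
$$m^2+a^2+ab+b^2+w^2-\tfrac52(u^2+v^2)-5w^2=2bw-\tfrac12a(a-2w).$$
Therefore
$$\Delta=5\gamma-\tfrac12a(a-2w)+2bw+(n^2-m^2)+(c^2-w^2)+f-5\sum_{i\ge4}\mu_i^2 .$$
Since $f\le w$ and $f\le\tau$, we have
$$n^2-m^2=\tau(n+m)\ge\tau(n+2w+f),\qquad c^2-w^2=f^2-2wf\ge f^2-2w\tau .$$
Also $\sum_{i\ge4}\mu_i^2\le f\tau$. We conclude that
$$\Delta\ \ge\ \Big(5\gamma-\tfrac12a(a-2w)\Big)+2bw+\tau(n-4f)+f(f+1).\tag{7}$$

All four summands are nonnegative, by the definition of $\gamma$ and because $n\ge4f$. The required bound on $\Delta$ holds in each of the following cases.

- If $1\le a\le2w$, the first summand is at least $5\gamma\ge5/2$. If $a>2w$, then $a\ge3$ and it is at least $3\gamma\ge9/2$.
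- If $bw\ge2$, the second summand is at least $4$.
- If $f\ge1$, the last summand is at least $2$. If moreover $n$ is odd, the third is at least $1$.

We are left with $a=f=0$ and $bw\le1$. Since $n\ge4$, the Jordan type of $e$ is then $[3,2]$, or $[3^c]$ with $c\ge2$.

**Step 4: the two remaining cases.** For type $[3,2]$, identify $V$ with $k[T]/(T^5)$ and $e$ with multiplication by $T^2$. Multiplication by $T$ lies in $\mathfrak n$, because its images under $\pi_2$ and $\pi_3$ are nilpotent $1\times1$ matrices. It does not lie in $Y$, because $T^2+T$ has rank $4$ while $e$ has rank $3$.

So $\dim Y\le\dim\mathfrak n-1$, which improves Lemma 3, and hence (5), by one. As $\beta=5$ and $q=6$, we get
$$\dim X\le22+5(r-2)<6(r+1).$$

For type $[3^c]$, we have $E=M_c(k[T]/(T^3))$, $H=E^\times$ and $\mathfrak n=TE$. Thus $\dim H=3c^2$ and $\dim\mathfrak n=2c^2\le q$. Since $c\ge2$, the algebra $\mathfrak n$ is not commutative, so the commuting pairs have positive codimension in $\mathfrak n^2$.

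Apply this to the three disjoint pairs $(x_2,x_3)$, $(x_4,x_5)$ and $(x_6,x_7)$. Then (4) gives
$$\dim X\le6c^2+2c^2(r-1)-3=2n^2-3+2c^2(r-7)<(r+1)q.\qquad∎$$

*Proof of Theorem A.* The vector bundle description shows that $X_s$ is irreducible of dimension at most $(r+1)s(n-s)$. This is less than $(r+1)q$ unless $s\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$.

For these values of $s$, a general tuple in $\mathfrak u_U^{\,r}$ satisfies $\sum_ix_iV=U$, and so determines $U$. Hence $\dim X_s=(r+1)q$, and the two varieties are distinct when $n$ is odd.

Every irreducible component of $\mathcal C$ is stable under the connected group $G\times\mathrm{GL}_r$. Proposition 5 therefore gives both the dimension of $\mathcal C$ and its components of maximal dimension.

The last assertion of the theorem amounts to the classical Schur–Jacobson classification of commutative subalgebras of maximal dimension [Sc, J]. It also follows from what we have proved. Let $\mathfrak m$ be a commutative subalgebra of nilpotent matrices of dimension $d\ge q$. We show that $\mathfrak m=\mathfrak u_U$ for some $U$. This claim does not involve $r$, so we may take $r\ge d$.

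A general element $e\in\mathfrak m$ has $h(e)\ge d$ by Lemma 1. Projecting to the first entry gives
$$\dim\overline{G\cdot\mathfrak m^r}\ge2h(e)+(r-1)d\ge(r+1)q .$$
By Proposition 5, $\mathfrak m^r\subseteq X_s$ for some $s$. Taking a tuple that spans $\mathfrak m$, we find $\mathfrak m\subseteq\mathfrak u_U$ for some $U$. Since $\dim\mathfrak u_U\le q$, equality holds and $\dim U\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. ∎

## 5. Proof of Theorem B

It suffices to prove Proposition 5 for $\operatorname{char}k=3$ and $r\ge12$. The assumption $\operatorname{char}k\ne3$ was used only to obtain $\pi_3(x_j)=0$ in Step 1.

Change the definitions of $\mathfrak n$ and $H$ so that $\pi_3$ is treated like the $\pi_i$ with $i\ge4$. Lemmas 3 and 4 hold with the same proofs. In (3) and (5), the term $c^2$ is replaced by $c$. If $c\le1$, nothing changes.

Suppose that $c\ge2$. Since $\sigma\ge c$, inequality (6) gives $\beta\le q-(c^2-1)/4$. With $\Delta$ defined exactly as before, and using $r-7\ge5$, we obtain
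$$\dim X\le2n^2-(\Delta+\varepsilon)+(r-7)q,\qquad \varepsilon=\tfrac54(c^2-1)-(c^2-c)=\tfrac14(c-1)(c+5)>0 .$$
Step 3 now handles every Jordan type except $[3^c]$, for which $\Delta=0$. For that type, either $c=2$ and $n$ is even, or $c\ge3$ and $\varepsilon>2$. In both cases $\dim X<(r+1)q$. ∎
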